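\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\L{{\bf L}}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\Reg{{\mathcal R}}
\def\T{{\mathcal T}}
\def\X{{\mathcal X}}
\def\ve{\varepsilon}
\def\gap{\par\medskip\noindent}
\def\qed{\hfill$\square$\par\medskip}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{\bf Lipschitz Metrics with Optimal Growth\\
for the Variational Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan and Chen found a distance for which the conservative flow of
$u_{tt}-c(u)(c(u)u_x)_x=0$ is Lipschitz continuous, with a bound that is
exponential in time. We show that, for solutions with energy $\le E$, the
correct size of the Lipschitz constant at time $T$ is $\exp(C\sqrt{ET})$.
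The upper bound holds for their distance. It also holds for a new geodesic
distance, which is defined on the whole energy space, has an explicit
completion, and allows both concentration and oscillation of the data.
As a consequence, the solution map is Lipschitz continuous from
$H^1\times\L^2$ into $\L^2$ on sets of bounded energy. For every
nonconstant wave speed we prove a matching lower bound, valid for any
distance that satisfies two natural comparison inequalities.
\end{abstract}

\section{Introduction}

This paper determines how fast two conservative solutions of
\begin{equation}\label{nvw}
u_{tt}-c(u)\bigl(c(u)u_x\bigr)_x~=~0,\qquad
(u,u_t)(0,\cdot)=(u_0,u_1)\in H^1(\R)\times\L^2(\R),
\end{equation}
can move apart. The energy of the data is
$\int[u_1^2+c^2(u_0)u_{0,x}^2]\,dx$. We assume that $c$ is smooth and
\begin{equation}\label{A}
0<c_0\le c(u)\le M,\qquad |c'(u)|\le M,\qquad |c''(u)|\le M.
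\end{equation}
This covers the speed $c^2=k_1\cos^2u+k_2\sin^2u$ of nematic liquid crystals.
Unbounded speeds are discussed in Remark~2. Unless otherwise stated, $C$
denotes constants depending only on $c_0,M$, while $C_E$ may also depend on
a bound $E$ for the energy.

Smooth solutions can break down \cite{GHZ}, but conservative solutions
exist globally and are unique \cite{BZ,BCZ}. Holden and Raynaud \cite{HR}
built a semigroup that admits measures as data, leaving its stability open.
Bressan and Chen \cite{BC} constructed an optimal transport distance $d^*$
and proved that the flow is Lipschitz continuous w.r.t.~$d^*$. Their bound
comes from Gronwall's lemma and is exponential in $T$. The distance is first
defined for generic smooth data, by means of the transversality result in
\cite{BCg}. The completion is shown to contain
$(H^1\cap W^{1,1})\times(\L^2\cap\L^1)$, but is not identified. The method
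has since been carried over to other equations \cite{CCS1,CCS2,CHS}. For the
Hunter--Saxton equation, which is an asymptotic model of (\ref{nvw}), there
is a metric with polynomial growth \cite{CGH}. For (\ref{nvw}) itself we are
not aware of an earlier subexponential upper bound, or of any lower bound.

We prove that the answer lies strictly between polynomial and exponential
growth. The argument rests on three observations.
\begin{itemize}
\item In characteristic coordinates, the system of \cite{HR} is a single
equation for a symmetric $2\times2$ matrix. Time and an energy potential are
its diagonal entries, and they play the same role. Balancing their sizes,
$T$ and $E$, produces the exponent $\sqrt{ET}$.
\item The linearized equation has divergence form, up to terms of order
zero. Perturbations can thus be measured in the uniform norm, without
derivatives.
\item Limits of oscillating solutions satisfy the extended system of Grunert
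and Reigstad \cite{GR}. Globally smooth solutions of this system are dense,
so no transversality argument is needed. The same system has unstable steady
states, and these yield the lower bound.
\end{itemize}
The main results are the following.
\begin{itemize}
\item Theorem~2 provides a complete metric $d$ on an explicit space $\D_E$,
containing all data in $H^1\times\L^2$ with energy $\le E$ as a dense subset.
The flow $\Phi_t$ satisfies
\begin{equation}\label{main}
d(\Phi_t\xi,\Phi_t\tilde\xi)~\le~Ce^{C\sqrt{E|t|}}\,d(\xi,\tilde\xi)
\qquad\hbox{for all }t\in\R,~~\xi,\tilde\xi\in\D_E.
\end{equation}
\item Corollary~1 states that any two conservative solutions with energy
$\le E$ satisfy
\begin{equation}\label{L2}
\|u(t)-\tilde u(t)\|_{\L^2}~\le~C_E\,e^{C\sqrt{E|t|}}
\Big(\|u_0-\tilde u_0\|_{H^1}+\|u_1-\tilde u_1\|_{\L^2}\Big).
\end{equation}
\item Theorem~3 replaces the constant in the main estimate of \cite{BC},
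for the metric used there, by $C_Ee^{C\sqrt{ET}}$.
\item Theorem~4 shows that, whenever $c$ is not constant, all three bounds
are optimal up to the value of $C$ in the exponent.
\end{itemize}
The use of a Finsler structure, with one shift for each family of
characteristics and a correction for the relative shift, is taken from
\cite{BC}.

\section{Conservative solutions and an extended system}

Set $R\doteq u_t+c(u)u_x$ and $S\doteq u_t-c(u)u_x$. We rely on the following
known result. Existence, (i) and (ii) are in \cite{BZ}, and uniqueness is in
\cite{BCZ}. The normalization in (ii) is that of \cite[Theorem~3]{BC}.

\gap{\bf Theorem 1.} {\it The problem (\ref{nvw}) has a unique conservative
solution, defined for all $t\in\R$.
\begin{itemize}
\item[(i)] If the data converge in $H^1\times\L^2$, the solutions converge
uniformly on bounded sets.
\item[(ii)] For smooth data, the graph of the solution is
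$\{(t,x,u)(X,Y)\,;~(X,Y)\in\R^2\}$, where
\begin{equation}\label{BZ}
\begin{aligned}
u_X&=\tfrac{\sin\alpha}{4c}\,p,&u_Y&=\tfrac{\sin\beta}{4c}\,q,\\
\alpha_Y&=\tfrac{c'}{8c^2}(\cos\beta-\cos\alpha)\,q,\qquad&
\beta_X&=\tfrac{c'}{8c^2}(\cos\alpha-\cos\beta)\,p,\\
p_Y&=\tfrac{c'}{8c^2}(\sin\beta-\sin\alpha)\,pq,&q_X&=-p_Y,\\
x_X&=c\,t_X=\tfrac{1+\cos\alpha}{4}\,p,&
-x_Y&=c\,t_Y=\tfrac{1+\cos\beta}{4}\,q.
\end{aligned}
\end{equation}
The point $(0,x)$ corresponds to $(X,Y)=(x,-x)$. There one assigns $u=u_0$,
$\alpha=2\arctan R$, $\beta=2\arctan S$, $p=1+R^2$, $q=1+S^2$.
\end{itemize}}

We now enlarge the class of data.

\gap{\bf Definition 1.} {\it A {\bf state} is a quadruple
$\xi=(u,v,\mu,\nu)$. Here $u$ is locally absolutely continuous and vanishes
at $\pm\infty$, $u_x,v\in\L^2(\R)$, and $\mu,\nu$ are finite measures with
\begin{equation}\label{con}
\mu\ge R^2dx,\qquad\nu\ge S^2dx,\qquad\hbox{where}\quad
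R\doteq v+c(u)u_x,\quad S\doteq v-c(u)u_x.
\end{equation}
We set $e\doteq\frac{\mu+\nu}2$ and $m\doteq\frac{\mu-\nu}{2c(u)}$, and call
$\D_E$ the set of states with $e(\R)\le E$. A state is {\bf regular} if its
components are smooth functions and $\mu>R^2$, $\nu>S^2$ at every point.
The set of regular states in $\D_E$ is denoted by $\Reg_E$.}
\gap
A couple $(u_0,u_1)\in H^1\times\L^2$ is identified with the state
$(u_0,u_1,R^2,S^2)$. Let $\Psi(u)\doteq\int_0^uc(s)\,ds$. Convex combinations
and mollifications of states will always be performed on the components
$(\Psi(u),v,\mu,\nu)$. Since $R,S$ are linear in these variables, both
operations preserve $\D_E$ and $\Reg_E$.

For symmetric $2\times2$ matrices $A,B$, define
$$N(A,B)~\doteq~-\frac{c'(u)}{4c(u)}\,(A\sigma B+B\sigma A),\qquad
\sigma\doteq\mat0110.$$
Its entries are
\begin{equation}\label{Nij}
N_{ii}=-\frac{c'}{2c}(A_{12}B_{ii}+B_{12}A_{ii}),\qquad
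N_{12}=-\frac{c'}{4c}(A_{11}B_{22}+2A_{12}B_{12}+A_{22}B_{11}).
\end{equation}
With a smooth state we associate the matrices
$$P\doteq\frac1{2c}\mat1RR\mu,\qquad\qquad Q\doteq\frac1{2c}\mat1SS\nu.$$
Then (\ref{con}) says that $P,Q\ge0$. The {\it extended system} is
\begin{equation}\label{ext}
u_t=v,\qquad P_t-(cP)_x~=~2c\,N(P,Q)~=~Q_t+(cQ)_x.
\end{equation}
In components, the equation for $P$ gives
\begin{equation}\label{comp}
R_t-cR_x=\frac{c'}{4c}(2R^2-\mu-\nu),\qquad
\mu_t-c\mu_x=\frac{c'}{2c}R\,(\mu-\nu).
\end{equation}
The expressions for $S_t+cS_x$ and $\nu_t+c\nu_x$ are obtained by exchanging
$(R,\mu)$ and $(S,\nu)$ on the right hand sides. It follows that
\begin{equation}\label{cl}
e_t=(c^2m)_x,\qquad m_t=e_x,\qquad\hbox{with}\quad|c^2m|\le Me.
\end{equation}
For $\mu=R^2$, $\nu=S^2$ one recovers (\ref{nvw}). Up to notation,
(\ref{ext}) is the system introduced in \cite{GR}, where the regularizing
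effect of strict inequalities in (\ref{con}) was observed.

In characteristic coordinates we shall solve
\begin{equation}\label{Z}
Z_{XY}=N(Z_X,Z_Y),\qquad Z=\mat tuuK,\qquad x_X=c\,t_X,\quad x_Y=-c\,t_Y.
\end{equation}
This is a matrix form of the system in \cite{HR}. The point $(0,x)$ again
corresponds to $(x,-x)$, where we assign the compatible data
\begin{equation}\label{Z0}
u=u(x),\qquad K=\int_0^xm\,dx,\qquad Z_X=P(x),\qquad Z_Y=Q(x).
\end{equation}
The equations (\ref{Z}) are invariant under relabelings $X\mapsto f(X)$,
$Y\mapsto g(Y)$.

\gap{\bf Remark 1.} A solution of (\ref{BZ}) yields a solution of (\ref{Z}),
with $Z_X=A$ and $Z_Y=B$ given by
$$A=\frac p{4c}\mat{1+\cos\alpha}{\sin\alpha}{\sin\alpha}{1-\cos\alpha},\qquad
B=\frac q{4c}\mat{1+\cos\beta}{\sin\beta}{\sin\beta}{1-\cos\beta}.$$
Indeed, if $H$ is any one of the matrices $A_Y$, $B_X$, $N(A,B)$, one finds
$$(H_{11}+H_{22},\,H_{11}-H_{22},\,2H_{12})=-\frac{c'pq}{16c^3}
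\bigl(\sin\alpha+\sin\beta,\,\sin(\alpha+\beta),\,1-\cos(\alpha+\beta)\bigr).$$
The data in Theorem~1(ii) become (\ref{Z0}), with $\mu=R^2$, $\nu=S^2$.

\gap{\bf Lemma 1.} {\it Let $u,v,\mu,\nu$ be smooth functions satisfying
(\ref{con}), with no condition at infinity. Then (\ref{Z})-(\ref{Z0}) has a
unique smooth solution on $\R^2$. It depends smoothly on parameters in the
data, and $Z_X,Z_Y\ge0$. If $a\le b$ and $\Sigma$ is the union of the
horizontal and vertical segments joining $(b,-a)$ to the line $X+Y=0$, then
\begin{equation}\label{ap}
\int_\Sigma c\,|dt|=b-a,\qquad\qquad\int_\Sigma c\,|dK|=\int_a^be\,dx.
\end{equation}
If the inequalities in (\ref{con}) are strict, then $(X,Y)\mapsto(t,x)$ is a
diffeomorphism of $\R^2$. In this case (\ref{ext}) has a unique global smooth
solution, the inequalities remain strict, and the propagation speed is at
most $M$.}

\gap{\bf Proof. 1.} Local existence, uniqueness and smooth dependence are
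standard for semilinear wave equations. The solution can be continued as long
as $Z_X,Z_Y$ stay locally bounded. We treat the half plane $X+Y\ge0$, the
other one being similar. One has
$$(Z_X)_Y=GZ_X+Z_XG^\top,\qquad G\doteq-\frac{c'}{4c}Z_Y\sigma.$$
Hence $Z_X(X,Y)=HP(X)H^\top$, where $H$ is the fundamental matrix of
$H_Y=GH$. Therefore $Z_X$ stays positive semidefinite, and it stays positive
definite if it is so initially. The same holds for $Z_Y$.

By (\ref{Nij}), the forms $c(t_XdX-t_YdY)$ and $c(K_XdX-K_YdY)$ are closed.
In particular $x$ is well defined. On the initial line they equal $dx$ and
$e\,dx$, which gives (\ref{ap}). Since $|Z_Y|\le t_Y+K_Y$, the identities
(\ref{ap}) bound $\int|G|\,dY$, and hence $Z_X$, on bounded sets. The same
argument bounds $Z_Y$.

\gap{\bf 2.} In the strict case the Jacobian $-2c\,t_Xt_Y$ never vanishes.
The map is proper, because $|x-X|\le M|t|$ and $|x+Y|\le M|t|$. It is thus a
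diffeomorphism. Setting $P=Z_X/(2ct_X)$ and $Q=Z_Y/(2ct_Y)$, we have
\begin{equation}\label{forms}
Z_X\,dX=P\,(dx+c\,dt),\qquad Z_Y\,dY=Q\,(c\,dt-dx).
\end{equation}
The sum of these identities gives $u_t+cu_x=R$, $u_t-cu_x=S$. Their exterior
derivatives give (\ref{ext}), since $dt\wedge dx=2ct_Xt_Y\,dY\wedge dX$.
Conversely, (\ref{forms}) turns any smooth solution of (\ref{ext}) into a
solution of (\ref{Z})-(\ref{Z0}). Uniqueness and finite propagation follow.
\qed

For regular data, (\ref{cl}) shows that the energy is constant. Then
$u(t)-u(0)\in H^1$, so $u(t)$ vanishes at infinity. We thus obtain a group of
maps $\Phi_t:\Reg_E\mapsto\Reg_E$.

The rescaling $u(t,x)\mapsto u(\vartheta t,\vartheta x)$, with $v$ multiplied
by $\vartheta$ and the densities $\mu,\nu$ by $\vartheta^2$, preserves
(\ref{nvw}) and (\ref{ext}). It multiplies the energy by $\vartheta$ and
leaves the product of energy and time unchanged.

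\section{Variations of regular solutions}

Consider a smooth family $\xi^\theta$ of regular states, and denote
$\partial/\partial\theta$ by a dot. Given two smooth shifts $w(x)$, $z(x)$,
set
\begin{equation}\label{UAB}
\begin{aligned}
U&\doteq\dot u+wP_{12}-zQ_{12},\\
\A&\doteq\dot P+(wP)_x+(w-z)N(P,Q),\\
\B&\doteq\dot Q+(zQ)_x+(w-z)N(P,Q).
\end{aligned}
\end{equation}
Since $u_x=P_{12}-Q_{12}$, one has
\begin{equation}\label{Uid}
\dot u+wu_x=U-(w-z)Q_{12},\qquad\dot u+zu_x=U-(w-z)P_{12}.
\end{equation}
For a function or a measure $\lambda$ we write
$[\lambda]\doteq\sup_I|\int_I\lambda|$. Here and below, $I$ ranges over
intervals of length $\le1$. Our norm is
\begin{equation}\label{norm}
\|(\dot\xi,w,z)\|_\xi~\doteq~\|w\|_{\L^\infty}+\|z\|_{\L^\infty}
+\|U\|_{\L^\infty}+[\A]+[\B].
\end{equation}
Notice that the absolute values in the last two terms are outside the
integrals. Along the solutions $\Phi_t\xi^\theta$ we let the shifts follow the
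characteristics, as in \cite{BC}:
\begin{equation}\label{wz}
w_t-cw_x=-c'(\dot u+wu_x),\qquad z_t+cz_x=c'(\dot u+zu_x).
\end{equation}

\gap{\bf Proposition 1.} {\it For a smooth family of solutions in $\Reg_1$,
with shifts satisfying (\ref{wz}), one has
$$\|(\dot\xi,w,z)(t)\|_{\xi(t)}~\le~Ce^{C\sqrt{|t|}}\,
\|(\dot\xi,w,z)(0)\|_{\xi(0)}\qquad\hbox{for all }t\in\R.$$}

The proof is given in the next section. As a preparation, we express
(\ref{UAB}) in characteristic coordinates. Fix $\theta$. In the solution with
parameter $\theta+\ve$, give the label $X$ to the backward characteristic
starting at $X+\ve w(0,X)$, and the label $Y$ to the forward one starting at
$-Y+\ve z(0,-Y)$. On any bounded set this is a relabeling, for small $\ve$.
Let $W$ and $\X$ be the derivatives of $Z$ and $x$ at $\ve=0$, for fixed
$(X,Y)$, and set $\T\doteq W_{11}$. Writing $N'=\partial N/\partial u$, we have
\begin{equation}\label{lin}
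W_{XY}=N(W_X,Z_Y)+N(Z_X,W_Y)+W_{12}\,N'(Z_X,Z_Y).
\end{equation}

\gap{\bf Lemma 2.} {\it One has $w=\X+c\T$, $z=\X-c\T$, $U=W_{12}$, and
\begin{equation}\label{wY}
w_Y=c'(u_Y\T-t_YU),\qquad z_X=-c'(u_X\T-t_XU).
\end{equation}
Along every curve where $t$ is constant, $W_X\,dX=\A\,dx$ and
$W_Y\,dY=-\B\,dx$.}

\gap{\bf Proof.} The equations (\ref{wz}) are the linearizations of
$dx/dt=\mp c(u)$. Hence $w,z$ are the displacements of the characteristics at
fixed time. To first order, the perturbed characteristics pass through
$(t+\ve\T,x+\ve\X)$, so these displacements are $\X\pm c\T$. Moreover,
$W_{12}=\dot u+\T u_t+\X u_x=U$. Differentiating $x_Y=-ct_Y$ and $x_X=ct_X$
w.r.t.~$\ve$ gives (\ref{wY}).

Next, let $\omega\doteq P(dx+c\,dt)$ and $V\doteq\T\partial_t+\X\partial_x$.
By (\ref{forms}), Cartan's formula and (\ref{ext}),
$$W_X\,dX=\dot\omega+d(i_V\omega)+i_Vd\omega
=\dot\omega+d(wP)+2cN(P,Q)(\T dx-\X dt).$$
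When $dt=0$ this equals $\A\,dx$, because $2c\T=w-z$. The form
$Q(c\,dt-dx)$ gives the last identity in the same way.\qed

\section{Growth of tangent vectors}

We now prove Proposition~1. Time reversal exchanges the two families and
preserves (\ref{norm}). It thus suffices to consider a time $T\ge0$. Call
$\eta$ the norm at time $0$, which we may assume finite.

\gap{\bf 1.} For $\ell>0$ and a symmetric matrix $A$, define
\begin{equation}\label{hat}
\widehat A\doteq\mat{A_{11}/\ell}{A_{12}}{A_{12}}{\ell A_{22}},\qquad\qquad
\tau\doteq{\rm tr}\,\widehat Z=\frac t\ell+\ell K.
\end{equation}
By (\ref{Nij}), $N(\widehat A,\widehat B)=\widehat{N(A,B)}$. Hence
$\widehat Z,\widehat W$ satisfy the same matrix equations as $Z,W$. Since
$\widehat Z_X,\widehat Z_Y\ge0$,
\begin{equation}\label{tau}
|\widehat Z_X|\le\tau_X,\qquad|\widehat Z_Y|\le\tau_Y,\qquad
|\widehat Z_{XY}|+|\tau_{XY}|\le C\tau_X\tau_Y,
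\end{equation}
with $C$ independent of $\ell$. We choose $\ell=\sqrt{1+T}$.

Fix an interval $I$. Let $\Omega'$ be the triangle above the base
$\{T\}\times I$ whose other sides are characteristics. Let
$\Omega\supseteq\Omega'$ be the characteristic triangle with the same apex and
base on $t=0$. We regard both as subsets of the $X$-$Y$ plane. The base of
$\Omega$ is an $x$-interval of length $\le1+2MT$. By (\ref{Z0}), (\ref{ap}) and
(\ref{forms}), since the energy is $\le1$,
\begin{equation}\label{osc}
\max_\Omega\tau-\min_\Omega\tau\le C\ell,\qquad\qquad
\int_\Gamma\bigl(\tau_X|dX|+\tau_Y|dY|\bigr)\le C\ell,
\end{equation}
where $\Gamma$ is the base of $\Omega$ or of $\Omega'$.

\gap{\bf 2.} The equation (\ref{lin}) can be written as
$$\widehat W_{XY}=\partial_XN(\widehat W,\widehat Z_Y)
+\partial_YN(\widehat Z_X,\widehat W)+H,$$
where
$$H=UN'(\widehat Z_X,\widehat Z_Y)-u_XN'(\widehat W,\widehat Z_Y)
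-u_YN'(\widehat Z_X,\widehat W)-2N(\widehat W,\widehat Z_{XY}).$$
By (\ref{tau}), $|H|\le C|\widehat W|\tau_X\tau_Y$. Consider any
characteristic triangle $\Omega_*$ with apex $O$, left vertex $O'$, and base
$\Gamma_*$ on a level set of $t$, oriented by increasing $X$. Every smooth $f$
satisfies
\begin{equation}\label{dal}
\iint_{\Omega_*}f_{XY}\,dXdY=f(O)-f(O')-\int_{\Gamma_*}f_X\,dX.
\end{equation}
Taking $f=\widehat W$ and using the divergence theorem, we obtain
\begin{multline}\label{vol}
\Big|\widehat W(O)-\widehat W(O')-\int_{\Gamma_*}\widehat\A\,dx\Big|\\
\le~C\int_{\partial\Omega_*}|\widehat W|\bigl(\tau_X|dX|+\tau_Y|dY|\bigr)
+C\iint_{\Omega_*}|\widehat W|\,\tau_X\tau_Y\,dXdY.
\end{multline}

\gap{\bf 3.} Adding a constant to $W_{22}$ affects neither (\ref{lin}) nor
Lemma~2. We can thus assume $W_{22}=0$ at the left vertex of $\Omega$. Along
the base of $\Omega$ one has $dW=(\A-\B)\,dx$, and so
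$|\widehat W|\le C\ell^3\eta$. The integral of $\widehat\A$ over any
subinterval of this base obeys the same bound.

Let $\phi\doteq e^{\Lambda\tau}$ and
$\rho\doteq\max_\Omega|\widehat W|/\phi$. For $\Lambda$ large, (\ref{tau})
gives $\phi_{XY}\ge\frac12\Lambda^2\phi\,\tau_X\tau_Y$. Since
$\phi,\phi_X\ge0$, the identity (\ref{dal}) yields
\begin{equation}\label{dbl}
\iint_{\Omega_*}\phi\,\tau_X\tau_Y\,dXdY~\le~\frac2{\Lambda^2}\,\phi(O).
\end{equation}
On each characteristic side of $\Omega_*$ one has
$\int\phi\,|d\tau|\le\phi(O)/\Lambda$. Apply (\ref{vol}) with an arbitrary
apex $O\in\Omega$ and base on $t=0$. This gives
$$|\widehat W(O)|~\le~C\ell^4\eta
+C\Big(\frac1\Lambda+\frac1{\Lambda^2}\Big)\rho\,\phi(O).$$
We fix $\Lambda$, depending only on $c_0,M$, so that the last term is
$\le\frac12\rho\,\phi(O)$. Then $\rho\le C\ell^4\eta/\min_\Omega\phi$, and
(\ref{osc}) implies
\begin{equation}\label{Wb}
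|\widehat W|~\le~Ce^{C\ell}\eta\qquad\hbox{on }\Omega.
\end{equation}

\gap{\bf 4.} The estimate (\ref{Wb}) bounds $U$. By (\ref{wY}),
$|w_Y|\le C\ell|\widehat W|\tau_Y$ and $|z_X|\le C\ell|\widehat W|\tau_X$.
Integration from $t=0$ gives $|w|+|z|\le Ce^{C\ell}\eta$ on $\Omega$. Finally,
apply (\ref{vol}) to $\Omega'$. By (\ref{osc}), (\ref{dbl}) and (\ref{Wb}),
$$\Big|\int_I\A(T,x)\,dx\Big|~\le~Ce^{C\ell}\eta.$$
The same bound holds for $\B$, because $\B\,dx=\A\,dx-dW$. Since $I$ was
arbitrary and $\ell\le1+\sqrt T$, the proposition is proved.\qed

\section{The geodesic distance and its completion}

{\bf Definition 2.} {\it For $\xi,\tilde\xi\in\Reg_1$ we set
$$d(\xi,\tilde\xi)~\doteq~\inf\int_0^1
\|(\dot\xi^\theta,w^\theta,z^\theta)\|_{\xi^\theta}\,d\theta.$$
The infimum is over all paths in $\Reg_1$ from $\xi$ to $\tilde\xi$, and all
shifts, made of finitely many pieces that are smooth in $(\theta,x)$. On
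$\Reg_E$ we define $d$ by first rescaling with $\vartheta=1/E$.}
\gap
The integrand is lower semicontinuous on each piece, hence measurable. We
compare $d$ with an explicit distance on $\D_E$. Let $\|\lambda\|_*$ be the
supremum of $\int f\,d\lambda$ over all $f$ with Lipschitz constant $1$,
supported in some interval $I$. Define
$$\Delta(\xi,\tilde\xi)~\doteq~\sup_I\|u-\tilde u\|_{\L^2(I)}
+\|v-\tilde v\|_*+\|e-\tilde e\|_*+\|m-\tilde m\|_*\,.$$
By interpolation, $\|u-\tilde u\|_{\L^\infty}\le C_E(\Delta+\Delta^{1/2})$.

\gap{\bf Proposition 2.} {\it On $\Reg_E$ one has
\begin{gather}
d(\xi,\tilde\xi)~\le~C_E\Big(\|u-\tilde u\|_{\L^\infty}+[v-\tilde v]
+[\mu-\tilde\mu]+[\nu-\tilde\nu]\Big),\label{up}\\
C_E^{-1}\Delta~\le~d~\le~C_E\bigl(\Delta+\Delta^{1/3}\bigr).\label{eq}
\end{gather}}
{\bf Proof.} A rescaling changes $[\,\cdot\,]$ and $\Delta$ by bounded
factors, so we take $E=1$. An integration by parts gives
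$[g\lambda]\le(\|g\|_{\L^\infty}+\sup_I\int_I|g_x|)\,[\lambda]$. Since
$\int_I|u_x|\le C$, multiplication by $c(u)^{\pm1}$, or by a test function
$f$ as above, is bounded for $[\,\cdot\,]$.

\gap{\bf 1.} Take $\xi^\theta=(1-\theta)\xi+\theta\tilde\xi$ and $w=z=0$. Then
$|U|=|\dot u|\le C|u-\tilde u|$ and
$$\A=\frac1{2c}\mat0{\tilde R-R}{\tilde R-R}{\tilde\mu-\mu}-\frac{c'}c\,\dot uP.$$
Moreover $[\tilde R-R]\le[\tilde v-v]+C\|\tilde u-u\|_{\L^\infty}$ and
$\int_I|P|\le C$. The term $\B$ is analogous. This proves (\ref{up}).

\gap{\bf 2.} Along any path, call $\eta$ the norm (\ref{norm}). By
(\ref{UAB}), $\|\dot u\|_{\L^2(I)}\le C\eta$. Recall that $v=c(P+Q)_{12}$,
$m=(P-Q)_{22}$ and $e=c(P+Q)_{22}$. Therefore
\begin{align*}
\dot v&=c(\A+\B)_{12}-c\,(wP_{12}+zQ_{12})_x-2c(w-z)N_{12}+\tfrac{c'}c\,\dot uv,\\
\dot m&=(\A-\B)_{22}-(wP_{22}-zQ_{22})_x,\\
\dot e&=c(\A+\B)_{22}-\tfrac12(w\mu+z\nu)_x+\tfrac{c'}c\,Ue.
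\end{align*}
In the last line the term $N_{22}$ has cancelled, by (\ref{Nij}) and
(\ref{Uid}). We have $\int_I|N_{12}|\le C$. Testing these identities with $f$
and integrating by parts, we find
$\|\dot v\|_*+\|\dot m\|_*+\|\dot e\|_*\le C\eta$. Hence $\Delta\le Cd$.

\gap{\bf 3.} Let $\varphi_\delta\ge0$ be a standard even mollifier supported
in $[-\delta,\delta]$, with $\delta\le1$. We claim that
\begin{equation}\label{mol}
d(\xi,\,\xi*\varphi_\delta)~\le~C\sqrt\delta.
\end{equation}
Write $\Psi(u)=f-g$, with $f_x=R/2$ and $g_x=S/2$. We mollify $(f,\mu)$ while
$(g,\nu)$ is kept fixed. A second, symmetric path then mollifies $(g,\nu)$.

Let $y_0(s)$ and $y_1(s)$ be the inverses of
$x\mapsto x+\int_{-\infty}^x\mu$ and of its mollification. Then
$|y_1-y_0|\le\delta$. Set $y_\theta\doteq(1-\theta)y_0+\theta y_1$. At the
point $x=y_\theta(s)$ define
$$f^\theta=(1-\theta)f(y_0)+\theta\,(f*\varphi_\delta)(y_1),\qquad
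\int_{-\infty}^x\mu^\theta=s-y_\theta,\qquad w=y_1-y_0,\qquad z=0.$$
Let $\Psi(u^\theta)=f^\theta-g$ and $v^\theta=f^\theta_x+g_x$. With
$\Pi\doteq2cP$, the matrix $y_\theta'\,\Pi^\theta(y_\theta)$ is affine in
$\theta$, hence positive definite. The mass of $\mu^\theta$ is constant, and
$f^\theta-f$ vanishes at infinity because $f_x\in\L^2$. The path therefore lies
in $\Reg_1$. Along it,
$$cU=(f*\varphi_\delta)(y_1)-f(y_0)=O(\sqrt\delta),\qquad
\dot\Pi+(w\Pi)_x=\partial_x\mat w{2cU}{2cU}{-w}.$$
By (\ref{UAB}) and (\ref{Uid}),
$$\A=\frac{\dot\Pi+(w\Pi)_x}{2c}-\frac{c'}c(U-wQ_{12})P+wN,\qquad
\B=-\frac{c'}c(U-wP_{12})Q+wN.$$
It follows that the norm (\ref{norm}) is bounded by
\begin{equation}\label{cross}
C\sqrt\delta+C\int|wS|\,\mu^\theta\,dx+C\int|wR^\theta|\,\nu\,dx.
\end{equation}

We integrate (\ref{cross}) over $\theta$. In the first integral put
$x=y_\theta(s)$. Then $\mu^\theta dx\le(2-y_0'-y_1')\,ds$, a measure of mass
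$\le4$, and for every $s$
$$\int_0^1|y_1-y_0|\,|S(y_\theta)|\,d\theta
=\Big|\int_{y_0}^{y_1}|S|\,dx\Big|\le C\sqrt\delta.$$
In the second integral fix $x$ and let $s(\theta)\doteq y_\theta^{-1}(x)$, so
that $w=-y_\theta'\dot s$. If $w$ vanishes for one value of $\theta$, then
$s(\cdot)$ is constant. Hence $s(\cdot)$ is always monotone. Since $y_0,y_1$
remain within distance $\delta$ of $x$,
$$\int_0^1|wR^\theta|\,d\theta
=\int_0^1|y_\theta'R^\theta(y_\theta)|\,|\dot s|\,d\theta
\le\int_{x-\delta}^{x+\delta}\bigl(|R|+|R*\varphi_\delta|\bigr)\le C\sqrt\delta.$$
This proves (\ref{mol}).

\gap{\bf 4.} The function ${\bf1}_I*\varphi_\delta$ has Lipschitz constant
$\le C/\delta$, so $[\lambda*\varphi_\delta]\le C\|\lambda\|_*/\delta$. With
$c_\delta\doteq c(u)*\varphi_\delta$, the same bound holds for
$[(c_\delta\lambda)*\varphi_\delta]$. Now
$$\mu-\tilde\mu=(e-\tilde e)+c_\delta(m-\tilde m)+(c(u)-c_\delta)m
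-(c(\tilde u)-c_\delta)\tilde m,$$
where $|c(u)-c_\delta|\le C\sqrt\delta$. A similar formula holds for
$\nu-\tilde\nu$. Apply (\ref{up}) to the mollified states and use (\ref{mol}):
$$d(\xi,\tilde\xi)\le C\bigl(\sqrt\delta+\Delta^{1/2}+\Delta/\delta\bigr).$$
The choice $\delta=\min\{1,\Delta^{2/3}\}$ completes the proof.\qed

\gap{\bf Theorem 2.} {\it Assume (\ref{A}) and let $E>0$.
\begin{itemize}
\item[(i)] The distance $d$ extends to a complete metric on $\D_E$, which
satisfies (\ref{up}) and (\ref{eq}). The couples
$(u_0,u_1)\in\C_c^\infty\times\C_c^\infty$ with energy $\le E$ are dense.
\item[(ii)] The maps $\Phi_t$ extend to a group on $\D_E$, which satisfies
(\ref{main}) and $d(\Phi_t\xi,\Phi_s\xi)\le CE|t-s|$. Its trajectories satisfy
(\ref{cl}) and conserve $e(\R)$. If two states agree on $]a,b[$, their
images agree on $]a+M|t|,\,b-M|t|[$.
\item[(iii)] If $\xi=(u_0,u_1)\in H^1\times\L^2$, the first two components of
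$\Phi_t\xi$ are $(u(t),u_t(t))$, where $u$ is the conservative solution of
(\ref{nvw}).
\end{itemize}}

\noindent{\bf Proof. 1.} We take $E=1$; the general case follows by rescaling.
Let $\xi_j$ be a Cauchy sequence for $\Delta$. Then $u_j$ converges uniformly.
Along a subsequence, $R_j,S_j$ converge weakly in $\L^2$ and $\mu_j,\nu_j$
converge vaguely. By lower semicontinuity, the limit $\xi$ lies in $\D_1$ and
$\Delta(\xi_j,\xi)\le\limsup_k\Delta(\xi_j,\xi_k)$. Thus $(\D_1,\Delta)$ is
complete.

Fix $\xi_*\in\Reg_1$. For $\xi\in\D_1$, the states
\begin{equation}\label{appr}
\xi_\delta~\doteq~(1-\delta)\,\xi*\varphi_\delta+\delta\,\xi_*
\end{equation}
lie in $\Reg_1$. Moreover $\Delta(\xi_\delta,\xi)\to0$, because $u_\delta\to u$
uniformly and the test functions $f$ and $f/c(u)$ are uniformly equicontinuous.
By (\ref{eq}), $\D_1$ is therefore the completion of $(\Reg_1,d)$. Using
(\ref{appr}), the bounds (\ref{up}) and (\ref{eq}) pass to the limit.

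\gap{\bf 2.} To prove density, by (\ref{up}) it suffices to approximate a smooth
state with energy $<1$. Write $\mu=R^2+a^2$ and $\nu=S^2+b^2$, with
$a,b\in\L^2$. After a cutoff and a smoothing, we can assume
$u,v,a,b\in\C_c^\infty$. Define
$$f_j=\frac{a\sin jx}{\sqrt2\,j},\quad g_j=\frac{b\sin jx}{\sqrt2\,j},\qquad
\Psi(u_j)=\Psi(u)+f_j-g_j,\quad v_j=v+f_j'+g_j'.$$
Then $R_j=R+\sqrt2\,a\cos jx+O(1/j)$, and so $[R_j^2-\mu]\to0$. Likewise
$[S_j^2-\nu]\to0$ and $[v_j-v]\to0$. The energies converge as well. By
(\ref{up}), the couples $(u_j,v_j)$ converge to $\xi$.

\gap{\bf 3.} By Lemma~1, $\Phi_t$ maps the paths in Definition~2 to paths of
the same kind. Integrating Proposition~1 over $\theta$ gives (\ref{main}) on
$\Reg_1$. For the path $\theta\mapsto\Phi_\theta\xi$, the shifts $w=-c(u)$,
$z=c(u)$ give $U=0$ and $\A=\B=0$, by (\ref{ext}). Hence
$d(\Phi_t\xi,\Phi_s\xi)\le2M|t-s|$.

The group now extends by continuity. The equations $u_t=v$ and (\ref{cl})
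pass to the limit, and (\ref{cl}) implies that $e(\R)$ is constant. Finite
propagation follows from Lemma~1 and (\ref{appr}). The extensions for
different values of $E$ agree, since all are continuous w.r.t.~$\Delta$.

\gap{\bf 4.} Let first $\xi=(u_0,u_1)\in\C_c^\infty\times\C_c^\infty$, and call
$\bar u(t)$ the first component of $\Phi_t\xi$. The solutions with regular
data $(1-\delta)\xi+\delta\xi_*$ converge to $\bar u$ locally uniformly, as
$\delta\to0$. By Lemma~1 and Remark~1, their representations $(t,x,u)(X,Y)$
converge to the one in Theorem~1(ii). Thus $\bar u$ is the conservative
solution.

For couples in $H^1\times\L^2$, (\ref{up}) and the Cauchy--Schwarz inequality
give
\begin{equation}\label{H1}
d\bigl((u_0,u_1),(\tilde u_0,\tilde u_1)\bigr)\le C_E\sup_I
\Big(\|u_0-\tilde u_0\|_{H^1(I)}+\|u_1-\tilde u_1\|_{\L^2(I)}\Big).
\end{equation}
The general case of (iii) follows by approximation in $\D_{2E}$, using
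(\ref{H1}) and Theorem~1(i).\qed

In (iii), at any time when $(u(t),u_t(t))$ carries the full energy,
(\ref{con}) forces $\mu=R^2$ and $\nu=S^2$. At the other times the measures
account for the missing energy.

\gap{\bf Corollary 1.} {\it Any two conservative solutions of (\ref{nvw}) with
energy $\le E$ satisfy (\ref{L2}).}

\gap{\bf Proof.} For $k\in\mathbb Z$ let $J_k\doteq[k-1-M|t|,\,k+2+M|t|]$.
Outside $J_k$, replace $u_1,\tilde u_1$ by zero, and let $u_0,\tilde u_0$ go
linearly to zero over intervals of length $r$. For large $r$ the new data have
energy $\le2E$. The solutions at time $t$ are unchanged on $[k,k+1]$. From
(\ref{eq}), (\ref{main}) and (\ref{H1}) we obtain
$$\|u(t)-\tilde u(t)\|_{\L^2([k,k+1])}\le C_Ee^{C\sqrt{E|t|}}
\Big(\|u_0-\tilde u_0\|_{H^1(J_k)}+\|u_1-\tilde u_1\|_{\L^2(J_k)}\Big).$$
Square and sum over $k$. Each point belongs to at most $4+2M|t|$ of the
intervals $J_k$, and this factor is absorbed by the exponential.\qed

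\gap{\bf Remark 2.} Suppose that $c$ is only smooth and $\ge c_0$, as in
\cite{BC}. For data in a bounded subset of $H^1\times\L^2$ and $|t|\le T$, the
solutions range in a bounded interval. Changing $c$ outside this interval, one
can achieve (\ref{A}). The Lipschitz estimates then hold for these solutions,
with $M$ depending on the interval.

\section{An improved bound for the optimal transport metric}

Here $\mu=R^2$ and $\nu=S^2$. We first recall the norm of \cite{BC}. Let
$k\doteq\frac{c'}{8c^2}(w-z)$ and
$$\tilde r\doteq\dot R+wR_x-kS^2,\quad\tilde s\doteq\dot S+zS_x-kR^2,\quad
D^-\doteq w_x+2kS,\quad D^+\doteq z_x+2kR.$$
Apart from fixed positive coefficients $\kappa_1,\ldots,\kappa_6$ and from
weights with values in $[1,1+2E]$, this norm is
\begin{align*}
\N^*\doteq&\int\Big\{(|w|+|U|)(1+R^2)+|\tilde r|+(1+|R|)|D^-|
+|2R\tilde r+R^2D^-|\Big\}dx\\
&+\int\Big\{(|z|+|U|)(1+S^2)+|\tilde s|+(1+|S|)|D^+|
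+|2S\tilde s+S^2D^+|\Big\}dx.
\end{align*}

A path of solutions is {\it piecewise regular} on $[0,T]$ if, outside finitely
many values of $\theta$, it is given by solutions of (\ref{BZ}) that are smooth
in $(X,Y,\theta)$ and have generic singularities for $t\in[0,T]$. The latter
means the following, with angles taken modulo $2\pi$. Where $\alpha=\pi$,
either $\alpha_X\ne0$ or $\alpha_Y\alpha_{XX}\ne0$. The symmetric condition
holds for $\beta$. Where $\alpha=\beta=\pi$, one has $\alpha_X\beta_Y\ne0$.

Each labeling of the characteristics determines the shifts, as in Lemma~2. The
length $\|\gamma^t\|$ of the path at time $t$ is the infimum, over labelings,
of the integral of the norm w.r.t.~$\theta$.

\gap{\bf Theorem 3.} {\it Assume (\ref{A}) and fix any
$\kappa_1,\ldots,\kappa_6>0$. Every path of solutions with energy $\le E$ that
is piecewise regular on $[0,T]$ satisfies
$$\|\gamma^T\|~\le~C_E\,e^{C\sqrt{ET}}\,\|\gamma^0\|,$$
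where $C_E$ also depends on the $\kappa_i$.}
\gap
This sharpens Theorem~5 of \cite{BC}. The Lipschitz estimate for $d^*$
(Theorem~7 of \cite{BC}) is deduced there from the bound on lengths, and so it
holds with this same constant.

\gap{\bf Proof. 1.} Fix a nonexceptional $\theta$ and a labeling. Along the
smooth curves $\{\alpha=\pi\}$, the form $dt=t_Y\,dY$ has isolated zeros, and
similarly along $\{\beta=\pi\}$. Hence at each time the singular points are
isolated. Lemma~2 holds away from them, and $w,z$ are locally absolutely
continuous in $x$. We claim that $\N^*$ is equivalent, up to factors $C_E$, to
$$\N\doteq\int\Big\{(|w|+|U|)(1+R^2)+(|z|+|U|)(1+S^2)+|\A|+|\B|\Big\}dx.$$
By (\ref{Nij}), (\ref{UAB}) and (\ref{Uid}), the entries $11$, $12$, $22$ of
$2c\A+2c'UP$ are
$$D^--2kR,\qquad\tilde r+RD^--kR^2,\qquad2R\tilde r+R^2D^-.$$
The entries of $2c\B+2c'UQ$ are the same, with $S,\tilde s,D^+$ in place of
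$R,\tilde r,D^-$. Considering separately $|R|\le1$ and $|R|>1$, one sees that
$$|\tilde r|+|RD^-|\le C\bigl(|D^-|+|\tilde r+RD^-|+|2R\tilde r+R^2D^-|\bigr).$$
The terms $kR$, $kR^2$, $kS$, $kS^2$ have $\L^1$ norm
$\le C_E(\|w-z\|_{\L^1}+\|w-z\|_{\L^\infty})$. Both $\N^*$ and $\N$ control
this quantity, because
$$\Big(\frac{w-z}{\sqrt c}\Big)_x=\frac{D^--D^+}{\sqrt c},\qquad\qquad
\Big(\frac{w-z}{2c}\Big)_x=(\A-\B)_{11}.$$
The claim follows.

\gap{\bf 2.} Use (\ref{hat}) with $\ell=\sqrt{(1+T)/E}$, and set
$$F\doteq|\widehat W_X|+\Big(|U|+\frac{|w|}\ell\Big)\tau_X,\qquad
G\doteq|\widehat W_Y|+\Big(|U|+\frac{|z|}\ell\Big)\tau_Y.$$
Since $2c\T=w-z$ and $t_Y\le\ell\tau_Y$, the identity (\ref{wY}) gives
$|w_Y|\le C(|w|+|z|+\ell|U|)\tau_Y$. A symmetric bound holds for $z_X$.
Together with (\ref{lin}) and (\ref{tau}), this yields
$$F_Y+G_X\le\Lambda\,(F\tau_Y+G\tau_X)\quad\hbox{a.e.},\qquad\hbox{that is,}\qquad
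(e^{-\Lambda\tau}F)_Y+(e^{-\Lambda\tau}G)_X\le0,$$
where $\Lambda$ depends only on $c_0,M$. Integrate over
$\{0\le t\le T,~X\le r,~Y\le r\}$. The outgoing fluxes through $X=r$ and $Y=r$
are nonnegative. Letting $r\to\infty$, we get
$$\int_{\{t=T\}}e^{-\Lambda\tau}\bigl(F|dX|+G|dY|\bigr)~\le~
\int_{\{t=0\}}e^{-\Lambda\tau}\bigl(F|dX|+G|dY|\bigr).$$
The function $K$ varies by at most $E/c_0$ along $t=0$ and, as in (\ref{ap}),
along each characteristic. So $\tau$ oscillates by at most $C\sqrt{E(1+T)}$ on
the whole strip. By Lemma~2, the integral $\int F|dX|+G|dY|$ differs from $\N$
by at most a factor $C(\ell+\ell^{-1})^2$. Therefore
$\N(T)\le C_Ee^{C\sqrt{ET}}\N(0)$. Integrating over $\theta$ and minimizing
over labelings, we obtain the result.\qed

\section{Optimality of the growth rate}

Consider the norm
$\|(u_0,u_1)\|_\sharp\doteq\|u_0\|_{H^1}+\|u_0\|_{W^{1,1}}
+\|u_1\|_{\L^2}+\|u_1\|_{\L^1}$.

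\gap{\bf Theorem 4.} {\it Let $c$ satisfy (\ref{A}) and be nonconstant. There
is $\kappa>0$, depending only on $c$, with the following property. For every
$E>0$ and every sufficiently large $T$, there exist two distinct data in
$\C_c^\infty\times\C_c^\infty$ with energy $\le E$, whose conservative
solutions satisfy
\begin{equation}\label{low}
\sup_I\|u(T)-\tilde u(T)\|_{\L^1(I)}~\ge~e^{\kappa\sqrt{ET}}\,
\|(u_0-\tilde u_0,\,u_1-\tilde u_1)\|_\sharp\,.
\end{equation}}

Now take any distance which dominates a multiple of
$\sup_I\|u-\tilde u\|_{\L^1(I)}$, and which on smooth data with energy $\le E$
is dominated by a multiple of $\|\cdot\|_\sharp$. By (\ref{low}), the Lipschitz
constant of the flow at time $T$ is at least a multiple of
$e^{\kappa\sqrt{ET}}$. This applies to $d$, by (\ref{eq}) and (\ref{H1}). It
applies to $d^*$, by Propositions~2 and~3 of \cite{BC}. Likewise, (\ref{low})
shows that the rate in (\ref{L2}) is optimal.

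\gap{\bf Proof.} In this proof the constants may depend on the function $c$.
Let $\chi\in\C_c^\infty$ equal $1$ on $[-1,1]$, and set
$\chi_r(x)\doteq\chi(x/r)$.

\gap{\bf 1.} Put $\psi\doteq\Psi(u)$ and $n(\psi)\doteq1/c(u)$. The functions
$n,n',n''$ are bounded. Write $\mu=R^2+na^2$ and $\nu=S^2+nb^2$, with $a,b>0$.
By (\ref{comp}), the extended system becomes
\begin{equation}\label{psi}
n(n\psi_t)_t-\psi_{xx}=\tfrac14n'(a^2+b^2),\qquad(na)_t=a_x,\qquad(nb)_t=-b_x.
\end{equation}
Choose $\psi_*$ with $n'(\psi_*)\ne0$. A steady state is given by $a=b=1$ and
$$\bar\psi_{xx}=-\tfrac12n'(\bar\psi),\qquad\bar\psi(0)=\psi_*,\qquad\bar\psi_x(0)=0.$$
Since $\bar\psi_x^2+n(\bar\psi)$ is constant, $y\doteq\bar\psi_x$ is bounded.
From now on $n,n',n''$ are evaluated at $\bar\psi$.

Consider the linear hyperbolic system
\begin{equation}\label{oz}
n^2\omega_{tt}=\omega_{xx}+\tfrac12n''\omega+n'h,\qquad n\zeta_{tt}=h_x,\qquad
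h\doteq\frac{\zeta_x-n'\omega}n.
\end{equation}
Its speeds are $\pm1/n$. If $(\omega,\zeta)$ solves (\ref{oz}), then
$(\omega,\,h+\zeta_t,\,h-\zeta_t)$ solves the linearization of (\ref{psi}) at
$(\bar\psi,1,1)$. For compactly supported solutions, the sum of
$$E_{\rm kin}\doteq\int\bigl(n^2\omega_t^2+n\zeta_t^2\bigr)dx\qquad\hbox{and}\qquad
E_{\rm pot}\doteq\int\bigl(\omega_x^2-\tfrac12n''\omega^2+nh^2\bigr)dx$$
is constant in time.

\gap{\bf 2.} We find $\omega_0,\zeta_0\in\C_c^\infty$ with $E_{\rm pot}<0$. Let
${\mathcal Q}(\omega)\doteq\int(\omega_x^2-\frac12n''\omega^2)\,dx$. We have
$y_{xx}+\frac12n''y=0$, with $y(0)=0$ and $y_x(0)\ne0$. For $r$ large, an
integration by parts gives
$${\mathcal Q}\bigl(y\chi_r{\bf1}_{\{x>0\}}+s\,y_x(0)\chi\bigr)
=\int_0^\infty y^2(\chi_r')^2dx+y_x(0)^2\bigl(-2s+s^2{\mathcal Q}(\chi)\bigr).$$
The integral on the right is $O(1/r)$. The whole expression is thus negative
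for $s>0$ small and $r$ large. Mollifying, we get $\omega_0\in\C_c^\infty$ with
${\mathcal Q}(\omega_0)<0$. Next, let
$\zeta_0\doteq\chi_{r'}\int_{-\infty}^xn'\omega_0$. The corresponding function
$h_0$ satisfies $\int nh_0^2=O(1/r')$. Hence $E_{\rm pot}<0$ for large $r'$. We
fix these functions, and an interval $[-r_0,r_0]$ containing their supports.

\gap{\bf 3.} Solve (\ref{oz}) with data $\omega_0,\zeta_0$ and zero initial
velocity. Then $E_{\rm kin}+E_{\rm pot}<0$ at all times, and so
\begin{equation}\label{neg}
E_{\rm kin}+\|\omega_x\|_{\L^2}^2~\le~C\|\omega\|_{\L^2}^2.
\end{equation}
We use the classical convexity argument behind the energy principle of plasma
physics; cf.~\cite{LMP}. The function
$\Theta(t)\doteq\int(n^2\omega^2+n\zeta^2)\,dx>0$ satisfies
$$\Theta''=2E_{\rm kin}-2E_{\rm pot}>4E_{\rm kin},\qquad
(\Theta')^2\le4\,\Theta\,E_{\rm kin}.$$
Hence $\Theta'/\Theta$ is strictly increasing. It vanishes at $t=0$, so
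$\Theta'/\Theta\ge2\lambda$ for $t\ge1$ and some $\lambda>0$. For these times,
$E_{\rm kin}\ge\lambda^2\Theta\ge C^{-1}e^{2\lambda t}$. By (\ref{neg}) we have
$\|\omega\|_{\L^\infty}\le C\|\omega\|_{\L^2}$, and therefore
$\|\omega\|_{\L^2}\le C\|\omega\|_{\L^1}$. Using (\ref{neg}) again,
\begin{equation}\label{grow}
\|\omega(t)\|_{\L^1}~\ge~C^{-1}e^{\lambda t}\qquad\hbox{for all }t\ge1.
\end{equation}

\gap{\bf 4.} Fix $L\ge1$. For small $\ve$, Lemma~1 gives a global smooth
solution of (\ref{psi}) with data
\begin{equation}\label{de}
\psi=\bar\psi+\ve\omega_0,\qquad\psi_t=0,\qquad a=b=1+\ve h_0.
\end{equation}
Call its first component $\Psi(u^\ve)$. It is smooth in $\ve$, with derivative
$\omega$ at $\ve=0$. The function $\omega(L)$ is supported in
$J\doteq[-r_0-ML,\,r_0+ML]$. By (\ref{grow}) we can fix $\ve_0\in\,]0,1]$ so
that
\begin{equation}\label{sep}
\|u^{\ve_0}(L)-u^0(L)\|_{\L^1(J)}~\ge~C^{-1}\ve_0\,e^{\lambda L},
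\end{equation}
with $C$ independent of $L$.

We now pass to solutions of (\ref{nvw}). Let $r\doteq r_0+2ML+1$. For
$\ve\in\{0,\ve_0\}$ and $j\ge1$, define data in
$\C_c^\infty\times\C_c^\infty$ by
$$\Psi(u_0^\ve)=\chi_r\bar\psi+\ve\omega_0,\qquad
u_1^{\ve,j}=\chi_r\,(1+\ve h_0)\sqrt{2/c(u_0^\ve)}\;\sin jx.$$
Since $\bar\psi_x$ is bounded, their energy is $\le C_1L$, with $C_1$
independent of $L,j,\ve$. For each $j$ the two data differ only on
$[-r_0,r_0]$, and their distance in $\|\cdot\|_\sharp$ is $\le C\ve_0$,
uniformly in $L$ and $j$.

By (\ref{up}), as $j\to\infty$ these data converge in $\D_{C_1L}$ to a state
that agrees with (\ref{de}) on $]-r,r[$. On this interval it also agrees with
some regular state of finite energy. By Theorem~2, and by finite propagation
in Theorem~2 and Lemma~1, the conservative solutions $u^{\ve,j}(L)$ converge
to $u^\ve(L)$ uniformly on $J$. For large $j$ they satisfy (\ref{sep}), with
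$C$ replaced by $2C$.

\gap{\bf 5.} Given $E$ and a large $T$, take $L\doteq\sqrt{ET/C_1}$ and rescale
these two solutions with $\vartheta\doteq L/T$. The time $L$ becomes $T$, and
the energy is $\le\vartheta C_1L=E$. Each norm changes by a fixed power of
$\vartheta$. The interval $J/\vartheta$ is covered by $CT$ unit intervals.
Hence the ratio of the two norms in (\ref{low}) is at least
$$C_E^{-1}\,T^{-C}\exp\bigl(\lambda\sqrt{ET/C_1}\bigr).$$
For large $T$ this gives (\ref{low}), with $\kappa=\lambda/(2\sqrt{C_1})$.\qed

\end{document}
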